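\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\begin{document}
\title{On exact quantum phase crossovers in finite systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dunning, Hibberd and Links defined a quantum phase crossover in a finite Bethe ansatz solvable system by the bifurcation of an auxiliary classical potential. We show that the quantum ground state itself has a sharp bifurcation at finite size, seen in its largest overlap with a coherent state. For every finite connected Ising-type ferromagnet of two-level systems and oscillators, other than a single pair of spins, this overlap is analytic in the coupling except at exactly one point. There its second derivative jumps, and the nearest coherent state splits in two with exponent $1/2$. No integrability, spatial symmetry or limit is needed. The class includes transverse-field Ising ferromagnets on arbitrary graphs, the Rabi and Dicke models, and the attractive two-site Bose--Hubbard model. We prove a corresponding result for the atomic-molecular model. In the last two models an exact condition on the ground-state energy fixes the singular coupling. It lies below the coupling of Dunning, Hibberd and Links, by a relative amount asymptotic to a constant, which we identify, times $N^{-2/3}$.
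\end{abstract}

\section{Introduction}

At a continuous quantum phase transition the ground-state energy is a non-analytic function of a coupling. In a finite system with a non-degenerate ground state, the energy and the correlation functions are analytic, and the transition is rounded to a crossover. Iachello and Zamfir \cite{iz} located such crossovers by an energy surface that becomes exact at large size. Dunning, Hibberd and Links \cite{dhl} avoided the large-size limit for two Bethe ansatz solvable models. They mapped the spectrum into that of a one-body Schr\"odinger operator (see also \cite{uz}) and placed the crossover where the minimum of the potential bifurcates. For $N$ particles this gave second-order crossovers at $\gamma_c=\sqrt{2N+3}$ in an atomic-molecular model and at $\gamma_c=(N+1)/2$ in the attractive two-site Bose--Hubbard model. The singularity in their definition belongs to a classical approximation, not to the quantum state. The definition also needs the map to a Schr\"odinger operator, and they left open how widely the method applies.

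The rounding of the usual observables is now well described by finite-size scaling in a window of relative width $N^{-2/3}$, governed by a quartic oscillator \cite{dv,lpp,bbvv}. Sharp continuous transitions with finitely many components are known, but require a frequency ratio to diverge \cite{hpp}. Closest to the present work are studies of the geometric entanglement \cite{wg}, which measures the largest overlap with a product state. It has been computed for XY chains, where it is singular in the thermodynamic limit and at finite-size level crossings \cite{wei}, and for the Lipkin--Meshkov--Glick model \cite{odv}. Or\'us and Wei \cite{ow} observed in infinite chains that the optimal product state can be singular when the correlation functions are not. The splitting of the Husimi function of the Dicke model has been studied numerically and variationally \cite{rrc}. We know of no earlier proof that, at a fixed finite size, the splitting occurs exactly once and gives a second-order singularity.

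We prove this below for a large class of models that need not be integrable (Theorem \ref{main}). We then treat both models of \cite{dhl} and determine how the exact singular coupling is related to $\gamma_c$ (Theorems \ref{am} and \ref{bh}). The main tools are the correlation inequalities for classical ferromagnets \cite{gks,ghs,emn} and Krasnosel'skii's uniqueness argument for concave maps \cite{kras}.

\section{Quantum phase crossovers}

\subsection{One-body systems}

In \cite{dhl} the operator $-d^2/dx^2+V(x)$ has a crossover of order $m$ where the $m$th derivative of $\min_x V$ with respect to the coupling is the first to be discontinuous. The basic example is $V=y^4-ay^2$, with a second-order crossover at $a=0$.

For $p=0,1$ let $e_p(a)$ be the lowest eigenvalue of $-d^2/dy^2+y^4-ay^2$ on functions of parity $(-1)^p$. It is continuous and strictly decreasing, is positive at $a=0$, and tends to $-\infty$. It therefore has a unique zero $a_p>0$. The ground state obeys $\psi''(0)=-e_0(a)\psi(0)$, so the origin changes from a local maximum of $\psi$ to a local minimum at $a=a_0$. This suggests looking for a bifurcation in the state instead of the potential. To compare the two we will use the following fact.

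\begin{lemma}\label{onebody}
Let $U_N(y;a)$ be continuous even potentials, non-increasing in $a$. Suppose that for each fixed $a$ they converge locally uniformly to $y^4-ay^2$ and satisfy $U_N\ge y^4/2-c(a)$. If the lowest eigenvalue of parity $(-1)^p$ of $-d^2/dy^2+U_N(y;a^{(N)})$ tends to zero, then $a^{(N)}\to a_p$.
\end{lemma}

\begin{proof}
For fixed $a$ this eigenvalue tends to $e_p(a)$. The upper bound follows from compactly supported trial functions. For the lower bound, the normalised eigenfunctions have $\int(\psi'^2+y^4\psi^2)$ bounded, so they are precompact in $L^2$, and the energy is lower semicontinuous. Now take $a=a_p\pm\eta$ and use monotonicity in $a$.
\end{proof}

\subsection{Finite many-body systems}

Consider $n$ sites, divided into a set $S$ of two-level systems (spins) and a set $B$ of oscillators. Let $a_i$ be the lowering operator at site $i$, and put $n_i=a_i^\dagger a_i$ and $\phi_i=a_i+a_i^\dagger$. The coherent state $|z\rangle$ is the normalised vector proportional to $\exp(\sum_i z_ia_i^\dagger)|0\rangle$, where $z_i\in\mathbb C$. For a spin, $z_i=\infty$ is also allowed and denotes the excited state.

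\begin{definition}\label{def}
For a normalised state $\Psi$ depending on a coupling, let
\[
G=-\ln\max_z|\langle z|\Psi\rangle|^2 .
\]
The maximisers are the \emph{nearest coherent states}. There is an \emph{exact crossover of order $m$} at a given coupling if the $m$th derivative of $G$ is the first to be discontinuous there.
\end{definition}

Thus $e^{-G}$ is the peak of the Husimi function. If all sites are spins, $G$ is the geometric entanglement. It depends only on the state, and no approximation enters.

We study the Hamiltonians
\begin{equation}\label{H}
H(g)=\sum_i\omega_in_i-gW,\qquad W=\sum_{i<j}J_{ij}\phi_i\phi_j,\qquad g>0,
\end{equation}
where $\omega_i>0$ and $J$ is symmetric, with non-negative entries and zero diagonal. We assume that
\begin{itemize}
\item $n\ge2$, and the graph with edges $\{i,j\}$ for $J_{ij}>0$ is connected;
\item no edge joins two oscillators;
\item $n\ge3$ or $B\neq\emptyset$.
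\end{itemize}
The ground state $\Psi$ is non-degenerate, as shown below. Let $E_0$ be its energy, and define
\[
C_{ij}(g)=\frac{\langle0|a_ia_j|\Psi\rangle}{\langle0|\Psi\rangle},\qquad r(g)=\text{the largest eigenvalue of }C(g).
\]
The classical energy $\langle z|H|z\rangle$ loses its local minimum at $z=0$ when $g$ passes
\[
g_{\rm cl}=\frac1{2\|\hat J\|},\qquad \hat J_{ij}=\frac{J_{ij}}{\sqrt{\omega_i\omega_j}} .
\]

\begin{theorem}\label{main}
For every such system $r'(g)>0$, and the equation $r(g)=1$ has exactly one solution $g_*$. Moreover:
\begin{enumerate}
\item[(i)] For $g\le g_*$ the only nearest coherent state is $|0\rangle$. For $g>g_*$ there are exactly two, $|\pm z(g)\rangle$, and every $z_i(g)$ is positive.
\item[(ii)] $G$ is real analytic on $(0,g_*)$ and on $(g_*,\infty)$.
\item[(iii)] There is an exact second-order crossover at $g_*$. Let $v$ be the positive unit eigenvector of $C(g_*)$. For a constant $\kappa>0$, given in (\ref{kappa}),
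\[
G''(g_*+)-G''(g_*-)=-\frac{r'(g_*)^2}{\kappa},
\]
and $z(g)\sim v\,[r'(g_*)(g-g_*)/\kappa]^{1/2}$ as $g\downarrow g_*$.
\item[(iv)] $g_*>g_{\rm cl}$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{main}}

We use two known results. Take finitely many variables, each with either the symmetric $\pm1$ measure or a centred Gaussian measure. Couple them by ferromagnetic pair interactions and non-negative fields, with convergent partition function. Then:
\begin{itemize}
\item[] (GKS) all monomials have non-negative expectations and non-negative covariances \cite{gks};
\item[] (GHS) all third cumulants, with repeated indices allowed, are non-positive \cite{ghs,emn}.
\end{itemize}

\paragraph{Step 1: the ground state.}
The interaction $W$ is at most linear in the oscillator fields, so it is infinitesimally bounded relative to $H(0)$. Hence $H(g)$ is an analytic family with compact resolvent \cite{kato}.

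Diagonalise all the $\phi_i$, and represent $|0\rangle$ by the function $1$ in $L^2(\nu)$. Here $\nu$ is a product of symmetric $\pm1$ measures and standard Gaussians. Then $-H(0)$ generates a stationary Markov process $\phi(t)$, made of independent spin-flip and Ornstein--Uhlenbeck processes. The Feynman--Kac formula gives, for real $u$,
\begin{equation}\label{FK}
\langle0|u(\phi)\,e^{-\tau H}|0\rangle=\mathbb E\Big[u(\phi(0))\exp\Big(g\int_0^\tau W(\phi(t))\,dt\Big)\Big],
\end{equation}
and shows that $e^{-\tau H}$ is positivity improving. So the ground state is non-degenerate and analytic in $g$, and $\Psi(\phi)$ is strictly positive and even.

In the occupation-number basis the off-diagonal entries of $H$ are non-positive. By the variational principle and non-degeneracy, the coefficients of $\Psi$ in this basis are non-negative. The eigenvalue equation then shows that if one coefficient vanishes, so do all those joined to it by $W$. The coefficient of $|0\rangle$ is positive. Any non-zero vector $a_i^\dagger a_j^\dagger|0\rangle$ is reached from $|0\rangle$ by creating a pair on an edge and moving one particle along a path. Therefore
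\begin{equation}\label{Cpos}
C_{ij}>0\ \ (i\ne j),\qquad C_{ii}>0\ \ (i\in B),\qquad C_{ii}=0\ \ (i\in S).
\end{equation}
By the Perron--Frobenius theorem $r=\|C\|$ is a simple eigenvalue with a positive eigenvector.

Define the probability measure $\mu=\Psi\nu/\langle0|\Psi\rangle$, with expectation $\langle\cdot\rangle$. Since $\langle0|a_ia_j=\langle0|(\phi_i\phi_j-\delta_{ij})$, we have $\langle\phi_i\phi_j\rangle=\delta_{ij}+C_{ij}$. By (\ref{FK}), $\mu$ is the limit as $\tau\to\infty$ of the law of $\phi(0)$ under the weight $\exp(g\int_0^\tau W)$.

Replacing the time integral by a Riemann sum produces a finite ferromagnet of the type described above. The Riemann sums converge almost surely. Their exponentials are bounded in every $L^q$, by Jensen's inequality and the linear growth of $W$. Thus GKS and GHS pass to the limit, also with non-negative fields $h_i$ acting on the $\phi_i(0)$.

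\paragraph{Step 2: a concave map.}
The function
\[
f(z)=\frac{\langle0|e^{\sum z_ia_i}|\Psi\rangle}{\langle0|\Psi\rangle}
=\Big\langle\prod_{i\in S}(1+z_i\phi_i)\prod_{i\in B}e^{z_i\phi_i-z_i^2/2}\Big\rangle
\]
is even, has non-negative Taylor coefficients, and is jointly analytic in $z$ and $g$. For real $z$ with $f(z)>0$ we have $\langle z|\Psi\rangle=\langle0|\Psi\rangle e^{\Phi(z)}$, where
\[
\Phi(z)=\ln f(z)-\frac12\sum_{i\in S}\ln(1+z_i^2)-\frac12\sum_{i\in B}z_i^2 .
\]
Put $T_i=\partial_i\ln f$ for $i\in B$, and $T_i=(\partial_i\ln f)|_{z_i=0}$ for $i\in S$. Since $f$ is affine in each spin variable,
\begin{equation}\label{grad}
\partial_i\Phi=d_i(z)\,(T_i(z)-z_i),
\end{equation}
with $d_i=1$ for $i\in B$ and $d_i=[(1+z_iT_i)(1+z_i^2)]^{-1}$ for $i\in S$. The map $T$ is odd and analytic on $(-1,1)^S\times\mathbb R^B$, and its Jacobian at the origin is $T'(0)=C$.

Let $D=[0,1)^S\times[0,\infty)^B$. A point of $D$ corresponds to non-negative fields, $h_i=\operatorname{artanh}z_i$ on $S$ and $h_i=z_i$ on $B$. For $i\in B$ we have $T_i=\langle\phi_i\rangle_h-z_i$. For $i\in S$, $T_i$ is the mean of $\phi_i$ in these fields with $h_i$ switched off.

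\begin{lemma}\label{conc}
On $D$ the following hold.
\begin{enumerate}
\item[(a)] $\partial_j\partial_kT_i\le0$ for all $i,j,k$.
\item[(b)] $\partial_jT_i>0$ for $j\ne i$.
\item[(c)] If $z$ has positive entries, the cubic term $T^{(3)}(z)$ of the Taylor series of $T$ has non-positive entries and is not zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a spin $i$, $T_i$ does not depend on $z_i$, so we may ignore such derivatives. If $j\ne k$, or $j=k\in B$, then $\partial_j\partial_kT_i$ is a positive multiple of a third cumulant, and GHS applies.

Now let $j=k\in S$ and $j\neq i$. Let $q_i,q_j,q_{ij}$ be the means of $\phi_i,\phi_j,\phi_i\phi_j$ in the fields that define $T_i$, with $h_j$ also switched off. Up to a term independent of $z_j$, $T_i$ equals $(q_i+q_{ij}z_j)/(1+q_jz_j)$. By GKS,
\begin{equation}\label{mob}
\partial_j^2T_i=-\frac{2q_j(q_{ij}-q_iq_j)}{(1+q_jz_j)^3}\le0 .
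\end{equation}

(b) The function $\partial_jT_i$ is non-negative by GKS, and non-increasing in every coordinate by (a). If it vanished at $z\in D$, it would vanish at all $z'\ge z$ in $D$. By analyticity it would then vanish identically. This contradicts $\partial_jT_i(0)=C_{ij}>0$.

(c) The second derivatives of $T$ vanish at $0$. So by (a) all its third derivatives at $0$ are non-positive. Choose a spin $j$. If $B\ne\emptyset$, choose $i=k\in B$. Otherwise choose $i,k$ so that $i,j,k$ are distinct. Differentiating (\ref{mob}) gives $\partial_k\partial_j^2T_i(0)=-2C_{ij}C_{jk}<0$.
\end{proof}

Let $z\in D$ have positive entries. By (a), each function $t\mapsto T_i(tz)$ is concave on $[0,1]$. By (c) and analyticity, at least one is strictly concave. Since $T(0)=0$,
\begin{equation}\label{sub}
T(tz)\ge tT(z)\quad(0<t<1),\qquad T'(z)z\le T(z),\qquad T(z)\le Cz .
\end{equation}
These inequalities hold entrywise, and each is strict in at least one entry.

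\paragraph{Step 3: the nearest coherent states.}
The maximum in Definition \ref{def} is attained, because $|z\rangle$ tends weakly to zero when an oscillator amplitude diverges. Let $\zeta$ be a maximiser and put $z_i=|\zeta_i|$. The occupation-number coefficients of $\Psi$ are non-negative, so $z$ is also a maximiser.

Suppose $z_i>1$ for some spins. Then the wave function of $|z\rangle$ in $L^2(\nu)$ changes sign. Its modulus is the coherent state in which those $z_i$ are replaced by $1/z_i$. As $\Psi(\phi)>0$, that state has a strictly larger overlap, which is impossible. So $z_i\le1$ on $S$.

Stationarity and (\ref{grad}) give $z=T(z)$. For a spin, $T_i<1$, because the value $\phi_i=-1$ has positive weight. Hence $z$ is a fixed point of $T$ in $D$. By Lemma \ref{conc}(b), it is either zero or has all entries positive.

Suppose $r\le1$, and let $w$ be the positive eigenvector of $C$. A positive fixed point would give
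\[
w\cdot z=w\cdot T(z)<w\cdot Cz\le w\cdot z .
\]
So the only maximiser is $0$.

Suppose $r>1$. The Hessian of $\Phi$ at $0$ is $C-I$, so $0$ is not a maximiser, and a positive fixed point exists. Let $z\ne z'$ be two of them, labelled so that $t=\min_j z_j/z_j'<1$, and let the minimum be attained at $i$. If $z=tz'$, then $T(tz')=tT(z')$, contrary to (\ref{sub}). Otherwise Lemma \ref{conc}(b) and (\ref{sub}) give
\[
z_i=T_i(z)>T_i(tz')\ge tz_i'=z_i ,
\]
again a contradiction. So there is a unique positive fixed point $z(g)$.

Finally, $|f(\bar\zeta)|=f(z)$ and $f(0)=1$ force $\zeta_i\zeta_j>0$ whenever $C_{ij}>0$. By (\ref{Cpos}), and since $n\ge3$ or $B\ne\emptyset$, this gives $\zeta=\pm z(g)$.

\paragraph{Step 4: the threshold is crossed once.}
Apply $\langle0|$ and $\langle0|a_ia_j$ to $H\Psi=E_0\Psi$. This gives
\begin{equation}\label{sum}
-E_0=g\sum_{i<j}J_{ij}C_{ij},\qquad
(\omega_i+\omega_j)C_{ij}=g\,{\rm Cov}_\mu(\phi_i\phi_j,W).
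\end{equation}
First-order perturbation theory gives
\[
\frac{d\Psi}{dg}=\int_0^\infty e^{-t(H-E_0)}\big(W-\langle\Psi|W|\Psi\rangle\big)\Psi\,dt .
\]
It follows that $C_{ij}'=\int_0^\infty K_{ij}(t)\,dt$, where
\[
K_{ij}(t)=\frac{\langle0|(\phi_i\phi_j-\langle\phi_i\phi_j\rangle)\,e^{-t(H-E_0)}W|\Psi\rangle}{\langle0|\Psi\rangle}.
\]
This is the covariance of $\phi_i(0)\phi_j(0)$ with $W(\phi(t))$ in the limiting ferromagnet of Step 1. So $K_{ij}\ge0$ by GKS. It is continuous in $t$, and for $i\ne j$ it is positive at $t=0$ by (\ref{sum}) and (\ref{Cpos}). Hence $C'$ has non-negative entries and positive off-diagonal entries, and $r'(g)>0$.

We have $r(0)=0$. Suppose that $r(g)\le1$ for all $g$. Then all $C_{ij}\le1$, so $-E_0\le g\sum_{i<j}J_{ij}$. Take a trial state with $\phi_i=1$ on every spin. If $B\ne\emptyset$, optimally displaced oscillators give $-E_0\ge cg^2-c'$ with $c>0$, a contradiction. If $B=\emptyset$, the trial state gives
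\[
-E_0\ge g\sum_{i<j}J_{ij}-\frac12\sum_i\omega_i .
\]
Then $C_{ij}\to1$ on every edge as $g\to\infty$. Some site $j$ has two neighbours $i,k$, so $r\ge(C_{ij}^2+C_{jk}^2)^{1/2}\to\sqrt2$, a contradiction. Thus $g_*$ exists and is unique. With Step 3 this proves (i).

\paragraph{Step 5: the singularity.}
For $g\le g_*$ we have $G=-2\ln\langle0|\Psi\rangle$, and the right side is analytic for all $g$.

Let $g>g_*$ and $z=z(g)$. The matrix $T'(z)$ has positive off-diagonal entries. So its eigenvalue $\lambda$ of largest real part is real and has a positive left eigenvector $w$. By (\ref{sub}), $\lambda\,w\cdot z<w\cdot z$. Hence $\lambda<1$ and $T'(z)-I$ is invertible. The analytic implicit function theorem and the uniqueness in Step 3 show that $z(g)$ is analytic. This proves (ii).

Near the origin, $\Phi=\frac12z\cdot(C-I)z+\Phi_4(z)+O(|z|^6)$ with $\Phi_4$ homogeneous of degree four. At $g_*$ we have $(C-I)v=0$. Euler's identity, (\ref{grad}) and Lemma \ref{conc}(c) then give
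\begin{equation}\label{kappa}
\kappa:=-4\Phi_4(v)=-v\cdot T^{(3)}(v)>0 .
\end{equation}
Put $\epsilon=g-g_*$ and $z=xv+y$ with $y\perp v$. The matrix $C(g_*)-I$ is invertible on $v^\perp$. So the stationarity equations for $y$ have a unique small solution, which is analytic, odd in $x$, and $O(|x\epsilon|+|x|^3)$. On substituting it, $\Phi$ becomes an analytic function of $x^2$ and $\epsilon$:
\[
\Phi=\tfrac12r'(g_*)\epsilon x^2-\tfrac14\kappa x^4+O(x^2\epsilon^2+x^4|\epsilon|+x^6).
\]
Its non-zero critical points lie on an analytic branch $x^2=r'(g_*)\epsilon/\kappa+O(\epsilon^2)$. For small $\epsilon>0$ and $x>0$ the vector $xv+y$ is a positive fixed point of $T$, so it equals $z(g)$. Therefore
\[
G=-2\ln\langle0|\Psi\rangle-\frac{r'(g_*)^2}{2\kappa}\epsilon^2+O(\epsilon^3)\qquad(\epsilon>0),
\]
with a remainder analytic at $\epsilon=0$. This proves (iii).

\paragraph{Step 6: comparison with $g_{\rm cl}$.}
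The third cumulants of $\mu$ vanish at zero field. So GHS implies that its fourth cumulants are non-positive, which is the Lebowitz inequality \cite{leb}. With $\Gamma=I+C$, the second identity in (\ref{sum}) then gives
\[
(\omega_i+\omega_j)C_{ij}\le g\,(\Gamma J\Gamma)_{ij}.
\]
This is strict for $i=j\in S$, where the left side is zero. At $g_*$ we have $\Gamma v=2v$. Multiplying by $v_iv_j$ and summing,
\[
2\sum_i\omega_iv_i^2<4g_*\,v\cdot Jv\le4g_*\|\hat J\|\sum_i\omega_iv_i^2 .
\]
This proves (iv) and completes the proof of Theorem \ref{main}. \qed

\medskip
The first identity in (\ref{sum}) also bounds $g_*$ from above. For example:

\begin{corollary}\label{reg}
Let all sites be spins with $\omega_i=\omega$, and let $J$ be the adjacency matrix of a connected $d$-regular graph with $d\ge2$. Then $g_{\rm cl}=\omega/(2d)$ and
\[
1-d^{-1/2}\le g_{\rm cl}/g_*<1 .
\]
\end{corollary}

\begin{proof}
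Put $u=g_{\rm cl}/g_*<1$ and work at $g_*$. The product state in which $n_i$ has mean $(1-u)/2$ and $\phi_i$ has mean $\sqrt{1-u^2}$ has energy $-n\omega(1-u)^2/(4u)$. Since $\|C\|=1$, the entries of $C$ sum to at most $n$. So (\ref{sum}) gives $-E_0\le g_*n/2=n\omega/(4ud)$. Hence $(1-u)^2\le1/d$.
\end{proof}

\section{Examples}

\subsection{Atomic-molecular bosonic model}

The first model of \cite{dhl} is
\[
H=\frac\delta2\,a^\dagger a+\frac\Omega2\,(a^\dagger a^\dagger b+b^\dagger aa),\qquad\Omega>0,\qquad\gamma=\frac\delta\Omega\in\mathbb R .
\]
It conserves $N=a^\dagger a+2b^\dagger b$. Write $N=2M+p$ with $p\in\{0,1\}$ and $M\ge1$. The model is not of the form (\ref{H}), so we give a separate argument.

Set $\Omega=1$ and replace $b$ by $-b$. Then $H$ is tridiagonal with negative off-diagonal entries. Its ground state is non-degenerate, analytic in $\gamma$, and proportional to
\[
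(a^\dagger)^pP(a^\dagger,b^\dagger)|0\rangle,\qquad P(\alpha,\beta)=\beta^MQ(\alpha^2/\beta).
\]
Here $Q$ has degree $M$ and positive coefficients, and $Q(0)=1$.

We apply Definition \ref{def} to the normalised state proportional to $P(a^\dagger,b^\dagger)|0\rangle$, with two-mode coherent states $|\alpha,\beta\rangle$. For even $N$ this is the ground state. For odd $N$ it is the ground state with the unpaired atom removed, which is needed because that atom makes the overlap vanish at $\alpha=0$ for every $\gamma$. Conservation of $N$ lets us take $\beta\ge0$. The remaining symmetry is $\alpha\to-\alpha$.

\begin{theorem}\label{am}
For every $N\ge2$, $G$ is analytic except at one coupling $\gamma_*$, where there is an exact second-order crossover. The nearest coherent state has $\alpha=0$ for $\gamma\ge\gamma_*$. For $\gamma<\gamma_*$ there are two, at $\pm\alpha(\gamma)$, and $\alpha(\gamma)$ vanishes like $(\gamma_*-\gamma)^{1/2}$. The coupling $\gamma_*$ is the unique solution of
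\begin{equation}\label{amcrit}
E_0(\gamma)=\tfrac12p\gamma-\tfrac12(1+2p)\sqrt M .
\end{equation}
It satisfies
\begin{equation}\label{ambound}
2\sqrt M-\frac{3+2p}2\le\gamma_*\le2\sqrt M-\frac{3+2p}{2\sqrt M}<\gamma_c=\sqrt{2N+3}.
\end{equation}
As $N\to\infty$ with $p$ fixed, $\gamma_c-\gamma_*\sim a_p\,(8N)^{-1/6}$.
\end{theorem}

\begin{proof}
Represent $a^\dagger,b^\dagger,a,b$ by $\alpha,\beta,\partial_\alpha,\partial_\beta$. The eigenvalue equation becomes
\begin{equation}\label{ode}
(E_0-\tfrac12p\gamma)Q=-2sQ''+\big(\tfrac12s^2+\gamma s-1-2p\big)Q'-\tfrac12MsQ .
\end{equation}
The roots $s_j$ of $Q$ are non-zero, and hence simple. They satisfy the Bethe equations
\[
\frac\gamma2+\frac{s_j}4-\frac{1+2p}{2s_j}=\sum_{k\ne j}\frac2{s_j-s_k}.
\]
A standard argument shows that they are real. If not, take a root with the largest imaginary part, which is positive. The left side then has positive imaginary part and the right side does not. Since $Q$ has positive coefficients, $Q(s)=\prod_j(1+\lambda_js)$ with all $\lambda_j>0$.

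Put $m_k=\sum_j\lambda_j^k$, so that $Q'/Q=m_1-m_2s+m_3s^2-\cdots$. Divide (\ref{ode}) by $Q$ and compare the first three orders in $s$:
\begin{align}
E_0&=\tfrac12p\gamma-(1+2p)m_1,\label{m1}\\
(3+2p)m_2&=\tfrac12M+2m_1^2-\gamma m_1,\label{m2}\\
(5+2p)m_3&=\tfrac12m_1+(4m_1-\gamma)m_2.\label{m3}
\end{align}
The Hellmann--Feynman theorem gives $E_0'=\langle\Psi|a^\dagger a|\Psi\rangle/2>p/2$, so $m_1'<0$. By (\ref{m2}), $m_1\to0$ as $\gamma\to\infty$. The state with no molecules gives $E_0\le\gamma N/2$, so $m_1\to\infty$ as $\gamma\to-\infty$. There is thus exactly one $\gamma_*$ with $m_1=\sqrt M/2$. By (\ref{m1}) this condition is (\ref{amcrit}).

As $Q$ has positive coefficients, the overlap is largest for $\sigma=\alpha^2\ge0$. Up to an additive term that depends only on $\gamma$, and is analytic in it, the logarithm of the overlap is
\[
F(\sigma,\beta)=\sum_j\ln(\beta+\lambda_j\sigma)-\frac\sigma2-\frac{\beta^2}2 .
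\]
The Hessian of $F$ is negative definite, so $F$ has a unique maximiser on the closed quadrant. It has $\beta>0$, since $\partial_\beta F>0$ at $\beta=0$. On the line $\sigma=0$ the maximum is at $\beta=\sqrt M$, where $\partial_\sigma F=m_1/\sqrt M-1/2$. By concavity, the maximiser has $\sigma=0$ exactly when $\gamma\ge\gamma_*$. For $\gamma<\gamma_*$ it is an interior non-degenerate critical point, and so is analytic in $\gamma$.

This critical point continues analytically through $(0,\sqrt M)$ at $\gamma_*$. At that point
\[
F_{\sigma\sigma}-\frac{F_{\sigma\beta}^2}{F_{\beta\beta}}=-\frac{m_2-1/8}{M},\qquad m_2\ge\frac{m_1^2}M=\frac14 .
\]
Hence $\sigma$ vanishes linearly at $\gamma_*$. Also $G'$ is continuous, and
\[
G''(\gamma_*+)-G''(\gamma_*-)=\frac{2\,m_1'(\gamma_*)^2}{m_2-1/8}>0 .
\]

At $\gamma_*$, equation (\ref{m2}) reads $2\sqrt M-\gamma_*=2(3+2p)m_2/\sqrt M$. Insert this and the Cauchy--Schwarz inequality $m_3\ge m_2^2/m_1$ into (\ref{m3}). The result is $m_2\le\sqrt M/4$. Together with $m_2\ge1/4$, this gives (\ref{ambound}).

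Finally we use the map of \cite{dhl}. By (\ref{ode}), the function $x^pQ(x^2/2)e^{-\gamma x^2/8-x^4/64}$ is an eigenfunction with eigenvalue $E_0$ for the potential
\[
V=-\frac\gamma4+\frac{\gamma^2-\gamma_c^2}{16}x^2+\frac\gamma{32}x^4+\frac{x^6}{256}.
\]
It has no zero in $x>0$, so $E_0$ is the lowest eigenvalue of its parity. Take $\gamma=\gamma_*$ and $x=\ell y$ with $\ell=(32/\gamma_*)^{1/6}$, which tends to zero. Then
\[
\ell^2\Big(V+\frac{\gamma_*}4\Big)=y^4-ay^2+\frac{\ell^8y^6}{256},\qquad a=\frac{\ell^4(\gamma_c^2-\gamma_*^2)}{16}.
\]
By (\ref{amcrit}) the rescaled eigenvalue is $\ell^2(1+2p)(\gamma_*-2\sqrt M)/4$. This tends to zero by (\ref{ambound}). Lemma \ref{onebody} gives $a\to a_p$, and $\gamma_*\sim\gamma_c\sim\sqrt{2N}$ gives the stated asymptotics.
\end{proof}

\subsection{Attractive two-site Bose--Hubbard model}

The second model of \cite{dhl} is
\[
H_{\rm BH}=-\frac k8(N_1-N_2)^2-\frac{\mathcal E}2(b_1^\dagger b_2+b_2^\dagger b_1),\qquad N_j=b_j^\dagger b_j,
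\]
with $k,\mathcal E>0$, $\gamma=\mathcal E/k$ and $N=N_1+N_2$ fixed. Let $E_{\rm BH}$ be its ground-state energy. Regard each boson as a two-level system, whose states $|0\rangle$ and $|1\rangle$ are the even and odd orbitals. Then $\phi_i=\pm1$ records which site holds particle $i$. On symmetric states,
\begin{equation}\label{bhspin}
H_{\rm BH}=\mathcal E\Big(\sum_in_i-\frac1{4\gamma}\sum_{i<j}\phi_i\phi_j\Big)-\frac{kN}8-\frac{\mathcal EN}2 .
\end{equation}
The bracket is (\ref{H}) on the complete graph, with $g=1/(4\gamma)$. Its positive ground state is permutation symmetric, so it is the bosonic ground state. By uniqueness, $z(g)$ has equal entries. Thus $e^{-G}$ is the largest probability of finding all $N$ bosons in a single orbital.

\begin{theorem}\label{bh}
For every $N\ge3$, $G$ is analytic on $\gamma>0$ except at one coupling $\gamma_*$, where there is an exact second-order crossover. The nearest condensate has equal site populations for $\gamma\ge\gamma_*$. For $\gamma<\gamma_*$ there are two nearest condensates, with opposite population imbalances that vanish like $(\gamma_*-\gamma)^{1/2}$. The coupling $\gamma_*$ is the unique solution of
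\begin{equation}\label{bhcrit}
E_{\rm BH}=-\frac{kN}4(1+2\gamma).
\end{equation}
It satisfies
\begin{equation}\label{bhbound}
\frac{N-1-\sqrt{N-1}}2\le\gamma_*<\frac{N-1}2<\gamma_c=\frac{N+1}2 .
\end{equation}
As $N\to\infty$, $\gamma_c-\gamma_*\sim a_0\,(N/32)^{1/3}$.
\end{theorem}

\begin{proof}
The statements about $G$ and the nearest condensates follow from Theorem \ref{main}. By symmetry $r=(N-1)C_{12}$. So (\ref{sum}) and (\ref{bhspin}) give $E_{\rm BH}=-kN(1+r+4\gamma)/8$, and $r=1$ is equivalent to (\ref{bhcrit}). The bounds (\ref{bhbound}) are Corollary \ref{reg} with $d=N-1$.

By \cite{dhl,uz}, $2E_{\rm BH}/k$ is the lowest eigenvalue of $-d^2/dx^2+V$ with
\[
V=\gamma^2\sinh^2x-(N+1)\gamma\cosh x .
\]
Take $\gamma=\gamma_*$ and $x=\ell y$ with $\ell=(2/\gamma_*)^{1/3}$. Put $Y^2=2(\cosh\ell y-1)/\ell^2$. Then $Y^2\ge y^2$, and $Y^2\to y^2$ locally uniformly. We have exactly
\[
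\ell^2\big(V-V(0)\big)=Y^4-aY^2,\qquad a=2^{4/3}\gamma_*^{-1/3}(\gamma_c-\gamma_*).
\]
By (\ref{bhcrit}) the rescaled eigenvalue is $\ell^2(\gamma_*-N/2)$. This is $O(N^{-1/6})$ by (\ref{bhbound}). Lemma \ref{onebody} gives $a\to a_0$, and $\gamma_*\sim N/2$ completes the proof.
\end{proof}

The crossover is already sharp for three bosons. In that case
\[
2E_{\rm BH}/k=-\tfrac54-\gamma-\sqrt{1-2\gamma+4\gamma^2},
\]
and (\ref{bhcrit}) gives $\gamma_*=5/16$.

\subsection{Rabi and Dicke models}

Theorem \ref{main} also applies when no Bethe ansatz is available. Consider one oscillator, labelled $0$, coupled to $N\ge1$ spins:
\[
H=\omega\,a_0^\dagger a_0+\Delta\sum_{i=1}^Nn_i-g\,\phi_0\sum_{i=1}^N\phi_i .
\]
Here $g_{\rm cl}=\frac12\sqrt{\omega\Delta/N}$ is the usual superradiant coupling.

\begin{corollary}
For every $N\ge1$ and all $\omega,\Delta>0$ there is precisely one exact crossover. It is of second order, and its coupling satisfies
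\[
0<1-\frac{g_{\rm cl}^2}{g_*^2}\le\Big(\frac2N\Big)^{1/2}\Big(\frac\omega\Delta\Big)^{1/4}.
\]
\end{corollary}

\begin{proof}
Only the upper bound is not contained in Theorem \ref{main}. Put $u=g_{\rm cl}^2/g_*^2<1$ and work at $g_*$. Take the spins in the product state used for Corollary \ref{reg}, and the oscillator in the coherent state of amplitude $g_*N\sqrt{1-u^2}/\omega$. The energy is $-N\Delta(1-u)^2/(4u)$. Since $\|C\|=1$, equation (\ref{sum}) gives
\[
-E_0=g_*\sum_{i=1}^NC_{0i}\le g_*\sqrt N=\tfrac12\sqrt{\omega\Delta/u}.
\]
Hence $(1-u)^2\le(2/N)\sqrt{u\omega/\Delta}$, and $u<1$ gives the bound.
\end{proof}

So $g_*/g_{\rm cl}\to1$ both as $N\to\infty$ and in the limit $\Delta/\omega\to\infty$ of \cite{hpp}. The singularity itself needs neither limit.

\section{Conclusion}

Finite ferromagnets of the form (\ref{H}) have a sharp second-order crossover, although their ground states depend analytically on the coupling. It occurs exactly once, when the largest eigenvalue of the pair-amplitude matrix $C$ reaches one. This gives a notion of crossover that, like that of \cite{dhl}, uses no thermodynamic limit, and that also needs no classical approximation or exact solution. In both models of \cite{dhl} the exact crossover is of second order with exponent $1/2$, as their potentials suggest. Its coupling is strictly smaller than theirs, and
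\[
1-\frac{\gamma_*}{\gamma_c}\sim\frac{a_p}2\,N^{-2/3}\qquad\text{and}\qquad1-\frac{\gamma_*}{\gamma_c}\sim\frac{a_0}{2^{2/3}}\,N^{-2/3}
\]
for the atomic-molecular and Bose--Hubbard models respectively.

The singularity arises from the maximisation in $G$, and the energy and the correlation functions remain analytic. We have shown that $g_*$ approaches the classical critical coupling in collective models and on regular graphs of large degree. We do not claim that it approaches the bulk critical coupling on a short-range lattice of fixed dimension. Attractive Bose--Hubbard models with three or more sites lie outside the class (\ref{H}), and we have not determined the number or the order of their exact crossovers.

\end{document}
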